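# A short proof of the Fleming–Viot approximation of quasi-stationary distributions of one-dimensional diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villemonais (2009) approximated the quasi-stationary distribution of a one-dimensional diffusion with unbounded drift by truncating the state space and running a stationary Fleming–Viot particle system. We give a short, self-contained proof of both halves of his result, under the same hypotheses and with somewhat stronger conclusions. The particle theorem follows from Itô's formula applied to four explicit test functions. It needs no coupling, hydrodynamic limit or tightness argument. The truncation theorem follows from the monotonicity of one positive kernel.

## 1. Results and earlier work

Consider the diffusion $dY_t=dB_t-q(Y_t)\,dt$, killed at its exit time $\tau$ from an open interval. Let $P_t$ be its sub-Markov semigroup and put
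$$Lf=\tfrac12f''-qf',\qquad w(y)=\exp\Big(-\int_1^yq\Big),\qquad W=q^2-q'=w''/w .$$
A probability measure $\nu$ is a *quasi-stationary distribution* (QSD) if $\mathbb P_\nu(Y_t\in\cdot\mid t<\tau)=\nu$ for all $t$.

The *Fleming–Viot system* $X=(X^1,\dots,X^N)$ consists of $N\ge2$ particles moving as independent copies of $Y$. A particle that reaches the boundary jumps at once onto one of the other $N-1$, chosen uniformly. The jump times are $\tau_1<\tau_2<\cdots$. The empirical measure of a configuration $x$ is $m=\frac1N\sum_i\delta_{x_i}$.

**Theorem A (particles).** *Let the interval be $(0,1)$, let $q\in C^1[0,1]$, and let $\nu$ be the unique QSD.*

1. *For every $N\ge2$ and every starting point, the number of jumps in a bounded time interval has finite mean. In particular $\tau_n\to\infty$ almost surely.*
2. *$X$ has a unique stationary law $M^N$, and there are $C_N,\gamma_N>0$ such that*
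$$\sup_{x\in(0,1)^N}\|\mathbb P_x(X_t\in\cdot)-M^N\|_{TV}\le C_Ne^{-\gamma_Nt}.$$
3. *For every bounded Borel $h$, $\int|m(h)-\nu(h)|\,dM^N\to0$ as $N\to\infty$. In particular the stationary empirical measure converges in law to $\nu$.*

By scaling, Theorem A holds on any bounded interval. For $q\in C^1(0,\infty)$, the hypotheses of [V09] are:

- **(H1)** $W\ge-C_0$ for some $C_0>0$, and $W(y)\to\infty$ as $y\to\infty$.
- **(H2)** $\int_1^\infty w^2<\infty$ and $\int_0^1w^2/(W+C_0+1)<\infty$.
- **(H3)** $\int_1^\infty w^2<\infty$ and $\int_0^1y\,w(y)\,dy<\infty$.

**Theorem B (truncation).** *Assume (H1), and (H2) or (H3). Let $\nu_\varepsilon$ be the QSD on $(\varepsilon,1/\varepsilon)$. The diffusion on $(0,\infty)$ killed at $0$ has a QSD $\nu$ such that, in total variation and for every $x>0$,*
$$\lim_{\varepsilon\to0}\nu_\varepsilon=\nu=\lim_{t\to\infty}\mathbb P_x(Y_t\in\cdot\mid t<\tau).$$

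Thus the stationary empirical measure on $(\varepsilon,1/\varepsilon)$ converges to the Yaglom limit $\nu$ when $N\to\infty$ and then $\varepsilon\to0$.

### Earlier work

The Brownian particle system was studied in [BHM, GK04, L]. Theorems A and B, in slightly weaker form, are the main theorems of Sections 3 and 2 of [V09]. They were extended to higher dimensions in [V11].

The proof of Theorem A in [V09] couples the particles to independent reflected diffusions and applies the Down–Meyn–Tweedie criterion. It then proves a finite-time hydrodynamic limit, proves tightness of the stationary empirical measures, and identifies their limit points through the long-time behaviour of the conditioned semigroup. The proof of Theorem B is a second compactness argument. It imports the spectral decomposition, an eigenfunction estimate and the Yaglom limit from [C+].

Later work treats parts of this scheme more generally or quantitatively:

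- Non-explosion criteria are in [BBF, GK12, V14].
- A general finite-time error bound of order $N^{-1/2}$ is in [V14].
- Bounds uniform in time are in [DV, JM] and, at rate $N^{-1/2}$, in [CHV] (see the account in [CCJS]).
- For Brownian particles, [CCJS] obtains a weak error of order $1/N$, uniformly in time and at stationarity. The proof uses a transport equation on the space of measures and several barrier functions.

The approximation results in this list all compare the particles with the conditioned evolution over time.

### What is new

The main novelty is the proof of A(3), which works directly with the stationary law. A single rational function of two empirical averages (§3.4) decreases on average at every jump. The jump terms can therefore be dropped, and the jump rate never has to be estimated. Parts A(1) and A(2) each take one test function. Theorem B, including the Yaglom limit, is proved without importing the results of [C+].

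Beyond basic stochastic calculus, we use only three textbook theorems, stated where needed: Sturm–Liouville, Doeblin and Perron–Frobenius.

Compared with the statements in [V09], we also obtain a finite mean number of jumps, ergodicity uniform in the starting point, Borel test functions in A(3), and total variation convergence in Theorem B. We show as well that under (H1), hypothesis (H2) implies (H3). We do not recover the rates or the multidimensional results cited above.

Several ingredients have precedents. Controlling explosion by the distance to the corner, through a logarithm or a Bessel comparison, is an idea from [GK12, BBF]. Normalising by the empirical average of the principal eigenfunction appears in [T], and negative powers of that average serve as barriers in [CCJS]. The kernel (1) below and its comparison with the half-line heat kernel are used in [C+].

## 2. One particle on a bounded interval

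Let $D$ be a bounded open interval with $q\in C^1(\overline D)$. By Itô's formula, the Girsanov density $\exp(-\int q(B)\,dB-\frac12\int q(B)^2ds)$ equals $\frac{w(B_t)}{w(B_0)}\exp(-\frac12\int W(B)\,ds)$ before the exit time. Hence
$$P_t(x,dy)=\frac{w(y)}{w(x)}\,k^D_t(x,y)\,dy,\qquad k^D_t(x,y)=g_t(x-y)\,\mathbb E\Big[e^{-\frac12\int_0^tW(\beta_s)ds};\ \beta\subset D\Big].\tag{1}$$
Here $g_t$ is the centred Gaussian density of variance $t$, and $\beta$ is a Brownian bridge from $x$ to $y$ in time $t$.

The kernel $k_t^D$ is symmetric and bounded. It is bounded away from $0$ on compact subsets of $D\times D$, because a bridge stays within a given distance of its chord with a positive probability that does not depend on its endpoints.

Let $\mu(dy)=w^2dy$ and note that $Lf=(w^2f')'/(2w^2)$. The regular **Sturm–Liouville theorem** gives an orthogonal basis $(\varphi_k)_{k\ge1}$ of $L^2(D,\mu)$ with
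$$\varphi_k\in C^2(\overline D),\qquad \varphi_k|_{\partial D}=0,\qquad L\varphi_k=-\lambda_k\varphi_k,\qquad 0<\lambda_1<\lambda_2<\cdots,$$
and $\varphi:=\varphi_1>0$ in $D$. We normalise $\max\varphi=1$. By uniqueness for the ODE, $\varphi'\neq0$ at the endpoints. Therefore
$$|f|\le C\|f'\|_\infty\,\varphi\qquad\text{for all }f\in C^1(\overline D)\text{ vanishing on }\partial D.\tag{2}$$

Itô's formula gives $P_t\varphi_k=e^{-\lambda_kt}\varphi_k$. Since $P_t$ is $\mu$-symmetric by (1),
$$\nu=\varphi\mu/\mu(\varphi)$$
is a QSD. It is the only one. Indeed, a QSD $\alpha$ satisfies $\alpha P_1=c\alpha$ with $c>0$, so it has a bounded density. Testing against $\varphi$ gives $c=e^{-\lambda_1}$. Testing against $\varphi_k$ then gives $\alpha(\varphi_k)=0$ for $k\ge2$, so $\alpha=\nu$.

## 3. Proof of Theorem A

The exit time of one particle has no atoms, by Girsanov's theorem. So two particles never reach the boundary together, and the Markov process $X$ is well defined up to each $\tau_n$.

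Let $\mathcal L=\sum_iL_{x_i}$. If $x\in[0,1]^N$ has exactly one coordinate $x_i$ in $\{0,1\}$, define the mean jump of a function $F$ by
$$JF(x)=\frac1{N-1}\sum_{j\ne i}\big[F(x^{i\leftarrow j})-F(x)\big],$$
where $x^{i\leftarrow j}$ is $x$ with $x_i$ replaced by $x_j$.

Let $F\in C^{1,2}([0,t]\times[0,1]^N)$. Apply Itô's formula between jumps and average over the uniform choice at each jump, as in [GK04]. The stochastic integrals have bounded integrands, so
$$\mathbb E_xF(t\wedge\tau_n,X_{t\wedge\tau_n})=F(0,x)+\mathbb E_x\!\int_0^{t\wedge\tau_n}\!(\partial_s+\mathcal L)F(s,X_s)\,ds+\mathbb E_x\!\!\sum_{k\le n,\ \tau_k\le t}\!\!JF(\tau_k,X_{\tau_k-}).\tag{3}$$

We apply (3) to four functions. The first two are built from $\rho(y)=y(1-y)$. With $\kappa=3+\|q\|_\infty$,
$$L(\rho^2)=1-6\rho-2q\rho\rho'\ \ge\ 1-2\kappa\rho\ \ge\ \tfrac12-2\kappa^2\rho^2.\tag{4}$$

### 3.1. Non-explosion

For $0<\delta\le1$ put
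$$r=\Big(\delta^2+\sum_i\rho(x_i)^2\Big)^{1/2},\qquad c=\kappa\sqrt N,\qquad F=\log r+2cr .$$
By (4) and Cauchy–Schwarz, $2r\,\mathcal Lr+|\nabla r|^2=\mathcal L(r^2)\ge N-2cr$. Since $|\nabla r|\le1$ and $N\ge2$, this gives $\mathcal Lr\ge\frac1{2r}-c$. Hence
$$\mathcal LF\ge\Big(\frac1r+2c\Big)\Big(\frac1{2r}-c\Big)-\frac1{2r^2}=-2c^2 .$$

A jump onto $x_j$ adds $\rho(x_j)^2$ to $r^2$. As $\log(1+z)\ge z/2$ on $[0,1]$, it increases $F$ by at least $\rho(x_j)^2/(4r^2)$. Thus $4(N-1)JF\ge1-\delta^2/r^2$, and (3) yields
$$\mathbb E_x\sum_{k\le n,\ \tau_k\le t}\Big(1-\frac{\delta^2}{r(X_{\tau_k-})^2}\Big)\le4(N-1)\big(\max F-F(x)+2c^2t\big).$$
The right side is bounded uniformly in $n$ and $\delta$, because $r\le\sqrt{N+1}$ everywhere and $r(x)\ge\rho(x_1)>0$. Each summand on the left tends to $1$ as $\delta\to0$, because some particle is in the interior at time $\tau_k-$. Letting $\delta\to0$ and then $n\to\infty$ proves A(1).

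### 3.2. Uniform ergodicity

For $0\le t\le1$ put
$$F(t,x)=\prod_i\psi(t,x_i),\qquad\psi(t,y)=e^{2\kappa^2t}\rho(y)^2+\frac{1-t}2 .$$
The function $\psi(t,\cdot)$ is nonnegative and minimal at the endpoints, so $JF\ge0$. By (4), $(\partial_t+L)\psi\ge0$, so $(\partial_t+\mathcal L)F\ge0$. Letting $n\to\infty$ in (3) gives $\mathbb E_xF(1,X_1)\ge F(0,x)\ge2^{-N}$. That is,
$$\mathbb E_x\prod_i\rho(X^i_1)^2\ge a:=\big(2e^{2\kappa^2}\big)^{-N}\qquad\text{for every }x\in(0,1)^N .$$
All factors lie in $[0,1]$. So with probability at least $a/2$ the product is at least $a/2$. On that event every particle lies in the compact interval $I=\{\rho^2\ge a/2\}\subset(0,1)$.

By §2, the density of $P_1$ is at least some $p>0$ on $I\times I$. Keeping only the paths with no jump during $(1,2]$, we get
$$\mathbb P_x(X_2\in A)\ge\tfrac a2\,p^N\,\mathrm{Leb}(A\cap I^N)\qquad\text{for all }x\text{ and all Borel }A .$$

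**Doeblin's theorem** says that a Markov kernel bounded below by a fixed nonzero measure has a unique invariant law, and that its iterates converge to this law geometrically in total variation, uniformly in the starting point. Let $M^N$ be this law for the time-$2$ kernel. Its image under the time-$t$ kernel is also invariant for the time-$2$ kernel, hence equals $M^N$. Since Markov kernels contract total variation, A(2) follows.

From now on, $E$ denotes integration against $M^N$, and constants $C$ do not depend on $N$. Let $F\in C^2([0,1]^N)$ have a mean jump of constant sign. Drop the jump term in (3), let $n\to\infty$, and integrate against $M^N$. This gives
$$JF\ge0\ \Longrightarrow\ E\,\mathcal LF\le0,\qquad\qquad JF\le0\ \Longrightarrow\ E\,\mathcal LF\ge0 .\tag{5}$$

### 3.3. The mean empirical measure has a bounded density

We claim that
$$E\,m(h)\le C\int_0^1h(y)\,dy\qquad\text{for all Borel }h\ge0 .\tag{6}$$
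It suffices to treat continuous $h$. Solve $Lf=h$ with $f(0)=f(1)=0$ by integrating $(w^2f')'=2w^2h$ twice. By Rolle's theorem $f'$ vanishes somewhere, so $\|f'\|_\infty\le C\int h$. By (2), $f+b\varphi\ge0$ with $b=C\int h$.

The function $f+b\varphi$ vanishes at the endpoints, so $F=m(f+b\varphi)$ has $JF\ge0$. Also $\mathcal LF=m(h)-b\lambda_1m(\varphi)$. Now (5) gives $E\,m(h)\le b\lambda_1$, which is (6).

### 3.4. The higher modes vanish

Fix $k\ge2$. Constants may now depend on $k$. By (2), some nonzero multiple $f$ of $\varphi_k$ satisfies $|f|\le\varphi$. Put
$$s=\sqrt N\,m(\varphi),\qquad u=\sqrt N\,m(f),\qquad F=\Phi(s,u)=\frac{u^2}{(1+s)^2}+\frac3{1+s}.$$
The first term of $\Phi$ detects the spectral gap, and the second gives the mean jump a sign.

The point $(s,u)$ lies in the convex cone $\Gamma=\{|u|\le s\}$. On $\Gamma$,
$$s\Phi_s+u\Phi_u=\frac{2u^2}{(1+s)^3}-\frac{3s}{(1+s)^2}\ \in\ \Big[-\frac{3}{1+s},\ -\frac{s}{(1+s)^2}\Big].\tag{7}$$
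Also on $\Gamma$, the derivatives $|\Phi_{ss}|,|\Phi_{su}|,|\Phi_{uu}|$ are at most $12,4,2$ times $(1+s)^{-2}$. Hence
$$\tfrac12\big|D^2\Phi(\xi,\xi)\big|\le\frac{11\,|\xi|_\infty^2}{(1+s)^2}\qquad(\xi\in\mathbb R^2).\tag{8}$$

*Jumps.* Since $\varphi$ and $f$ vanish at the endpoints, a jump of particle $i$ onto $x_j$ adds
$$\xi_j=N^{-1/2}\big(\varphi(x_j),f(x_j)\big)\in\Gamma$$
to $(s,u)$. These increments satisfy
$$\sum_{j\ne i}\xi_j=(s,u),\qquad\sum_{j\ne i}|\xi_j|_\infty^2=m(\varphi^2)\le\frac s{\sqrt N}.$$
The segment from $(s,u)$ to $(s,u)+\xi_j$ stays in $\Gamma$, and its first coordinate is at least $s$. So Taylor's formula with (7) and (8) gives, for $N\ge121$,
$$(N-1)\,JF\le-\frac s{(1+s)^2}+\frac{11}{\sqrt N}\,\frac{s}{(1+s)^2}\le0 .$$

*Drift.* We have $\mathcal Ls=-\lambda_1s$ and $\mathcal Lu=-\lambda_ku$. With $\zeta_i=N^{-1/2}(\varphi'(x_i),f'(x_i))$, the chain rule gives
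$$\mathcal LF=-(\lambda_k-\lambda_1)\,u\Phi_u-\lambda_1(s\Phi_s+u\Phi_u)+\tfrac12\sum_iD^2\Phi(\zeta_i,\zeta_i).$$
Since $\sum_i|\zeta_i|_\infty^2\le C$, (7) and (8) imply
$$\mathcal LF\le-2(\lambda_k-\lambda_1)\frac{u^2}{(1+s)^2}+\frac C{1+s}.$$

*Conclusion.* We use, in order, the bound $1+s\le2\sqrt N$, then (5), Jensen's inequality and (6). For $N\ge121$,
$$E\big[m(f)^2\big]\le4E\frac{u^2}{(1+s)^2}\le C\,E\frac1{1+\sqrt N\,m(\varphi)}\le C\,E\,m\Big(\frac1{1+\sqrt N\varphi}\Big)\le C\int_0^1\frac{dy}{1+\sqrt N\varphi(y)} .$$
The last integral tends to $0$. Hence $E|m(\varphi_k)|\to0$ for every $k\ge2$.

Now let $h$ be bounded and Borel. The function $\bar h=h-\nu(h)$ is orthogonal to $\varphi$ in $L^2(\mu)$. It is therefore the limit in $L^2(\mu)$, and so in $L^1(dy)$, of finite linear combinations $h_n$ of the $\varphi_k$ with $k\ge2$. By (6),
$$E|m(h)-\nu(h)|\le E|m(h_n)|+C\int_0^1|\bar h-h_n|\,dy .$$
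Letting $N\to\infty$ and then $n\to\infty$ shows that the left side tends to $0$. A basic weak neighbourhood of $\nu$ involves finitely many test functions, so $m\to\nu$ in probability and in law. This proves A(3). ∎

## 4. Proof of Theorem B

In this section, norms and inner products refer to Lebesgue measure on $(0,\infty)$.

### 4.1. Under (H1), (H2) implies (H3)

Put $U=W+C_0+1\ge1$, so that $Uw=w''+(C_0+1)w$. For $0<a<1$ let $A_a=\int_a^1(y-a)\,w\,dy$. Hölder's inequality with three exponents equal to $3$, followed by two integrations by parts, gives
$$A_a^3\le\Big(\int_0^1\frac{w^2}U\Big)\int_a^1(y-a)^3\,Uw\,dy\le\Big(\int_0^1\frac{w^2}U\Big)\big(|w'(1)|+(C_0+7)A_a\big).$$
So $A_a$ stays bounded as $a\to0$, and (H3) follows by monotone convergence. From now on we assume (H1) and (H3).

### 4.2. The kernel on the half-line

Since $\int_1^\infty w^2<\infty$, Cauchy–Schwarz shows that the scale function $\int_1^yw^{-2}$ tends to $+\infty$. So $Y$ cannot explode to $+\infty$, and the exit times from $(\varepsilon,1/\varepsilon)$ increase to the killing time at $0$. By monotone convergence, (1) holds for $D=(0,\infty)$, and $k_t^{(\varepsilon,1/\varepsilon)}$ increases to the corresponding kernel $k_t>0$.

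Let $K_t$ be the symmetric integral operator with kernel $k_t$, and write $K=K_1$. By (H1), $k_t(x,y)\le e^{C_0t/2}g_t(x-y)$, so $K_t$ is bounded on $L^2$. Formula (1) says that
$$P_t\ \text{ maps the measure }\ u\,w\,dy\ \text{ to }\ (K_tu)\,w\,dy.\tag{9}$$
In particular $(K_t)$ is a semigroup. We need two properties of $K$.

**(a) $K$ is bounded from $L^2$ to $L^1(w\,dy)$.** By the reflection principle,
$$k_1(x,y)\le e^{C_0/2}\big(g_1(x-y)-g_1(x+y)\big).$$
Hence $\|k_1(\cdot,y)\|_2\le2e^{C_0/2}\|g_1'\|_{L^2(\mathbb R)}\,y$, and so $|Ku(y)|\le Cy\|u\|_2$. By (H3),
$$\int_0^\infty|Ku|\,w\le C\|u\|_2\int_0^1yw\,dy+\|Ku\|_2\Big(\int_1^\infty w^2\Big)^{1/2}\le C\|u\|_2 .$$

**(b) $K$ is compact on $L^2$.** The operator $\mathbf 1_{(0,R]}K$ is Hilbert–Schmidt. By Cauchy–Schwarz, $|Ku|^2\le(K1)\,K(u^2)$, so
$$\|\mathbf 1_{(R,\infty)}K\|^2\le e^{C_0/2}\sup_{x>R}K1(x).$$
This tends to $0$ as $R\to\infty$. Indeed, by (H1) and dominated convergence,
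$$K1(x)=\mathbb E\Big[e^{-\frac12\int_0^1W(x+B_s)ds};\ x+B>0\text{ on }[0,1]\Big]\to0\qquad(x\to\infty).$$

The **Perron–Frobenius theorem** [RS, Theorem XIII.43] implies that the norm of a compact, positive semidefinite operator with a strictly positive kernel is a simple eigenvalue with a positive eigenfunction. Apply it to $K=K_{1/2}^2$. Write $\Lambda=\|K\|$, and let $Kv=\Lambda v$ with $v>0$ and $\|v\|_2=1$. By compactness, the norm $\theta$ of $K$ on $v^\perp$ satisfies $\theta<\Lambda$. By (a), $vw$ is integrable, and we define
$$\nu(dy)=v\,w\,dy\Big/\int vw .$$

### 4.3. $\nu$ is a QSD and is the Yaglom limit

Since $K_t$ commutes with $K$ and $\Lambda$ is simple, $K_tv=c(t)v$ for some $c(t)>0$. By (9), $\nu P_t=c(t)\nu$. So $\nu$ is a QSD and $c(t)=\mathbb P_\nu(t<\tau)$.

Fix $x>0$ and put $u=k_1(x,\cdot)/w(x)\in L^2$. Then $\delta_xP_{n+1}=(K^nu)\,w\,dy$. As $\theta<\Lambda$, we have $\Lambda^{-n}K^nu\to\langle u,v\rangle v$ in $L^2$. Applying $K$ once more and using (a), we get the same convergence in $L^1(w\,dy)$. Thus $\Lambda^{-n}\delta_xP_{n+1}\to b\nu$ in total variation, for some $b>0$.

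Since $P_r$ contracts total variation,
$$\sup_{0\le r\le1}\big\|\Lambda^{-n}\delta_xP_{n+1+r}-b\,c(r)\nu\big\|_{TV}\to0 .$$
Here $c(r)\ge c(1)>0$. Dividing by the total mass gives $\mathbb P_x(Y_t\in\cdot\mid t<\tau)\to\nu$ in total variation.

### 4.4. Convergence of $\nu_\varepsilon$

Let $K^\varepsilon$ be the operator with kernel $k_1^{(\varepsilon,1/\varepsilon)}$, extended by zero. Apply §2 to $D=(\varepsilon,1/\varepsilon)$. The functions $w\varphi_k$ form an orthogonal eigenbasis of $K^\varepsilon$ in $L^2(D)$, with eigenvalues $e^{-\lambda_k}$. Hence $\nu_\varepsilon$ is proportional to $v_\varepsilon w\,dy$, where $v_\varepsilon\ge0$ is a unit eigenvector of $K^\varepsilon$ with eigenvalue $\Lambda_\varepsilon=\|K^\varepsilon\|$.

Monotonicity of the kernels gives
$$\langle v,K^\varepsilon v\rangle\le\Lambda_\varepsilon=\langle v_\varepsilon,K^\varepsilon v_\varepsilon\rangle\le\langle v_\varepsilon,Kv_\varepsilon\rangle\le\theta+(\Lambda-\theta)\langle v_\varepsilon,v\rangle^2\le\Lambda .$$
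The left side tends to $\Lambda$ by monotone convergence. Therefore $\Lambda_\varepsilon\to\Lambda$ and $\langle v_\varepsilon,v\rangle\to1$, so $v_\varepsilon\to v$ in $L^2$.

Finally, $v_\varepsilon\le\Lambda_\varepsilon^{-1}Kv_\varepsilon$, so
$$|v_\varepsilon-v|\le\big|\Lambda_\varepsilon^{-1}Kv_\varepsilon-v\big|+(v-v_\varepsilon)^+ .$$
The first term tends to $0$ in $L^1(w\,dy)$ by (a). So does the second, since it is dominated by $v$ and tends to $0$ in measure. Hence $v_\varepsilon w\to vw$ in $L^1$, and $\nu_\varepsilon\to\nu$ in total variation. ∎

**Remark.** The same proof covers the variant in [V09, §2.3]. There the interval is a bounded $(a,b)$, the truncations are $(a+\varepsilon,b-\varepsilon)$, $W$ is bounded below, and each endpoint satisfies the analogue of the condition at $0$ in (H2) or (H3). Apply §4.1 and the bound in (a) at each endpoint. Property (b) is immediate because $k_1$ is bounded, and §§4.3–4.4 are unchanged.
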